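\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\epf}{\mathsf{epf}}
\newcommand{\wepf}{\mathsf{wepf}}
\newcommand{\rof}{\mathsf{r1f}}
\newcommand{\mm}{\mathfrak{m}}
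\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cp}{\widehat{R^+}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Colon-Capturing Modulo Powers of an Ideal in Absolute Integral Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang's $p$-colon-capturing theorem controls, up to extended plus closure, the relations modulo $p^N$ among parameters in the absolute integral closure $R^+$ of a complete local domain $R$. We prove it for the powers of any ideal $J$ containing a power of $p$, with no closure operation and with a constant that is independent of $J$. We then replace the parameters by arbitrary elements. The statement remains true if $R$ is regular away from $J$. For $J=(p)$ it is true in dimension three up to a multiplier of arbitrarily small order. It is false in every dimension at least four, even with such a multiplier. As a consequence, the powers of $p$ can be deleted from the definition of Heitmann's rank 1 closure for all rings of dimension $d$ exactly when $d\leqslant 3$.
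\end{abstract}

\maketitle

\section{Introduction}

Heitmann's closure operations $\epf$ and $\rof$ \cite{Hei01} test membership in $IR^+$ while allowing two errors: a multiplier of small order, and a multiple of a high power of $p$. Because of the second error, one has to understand relations that hold only modulo $p^N$. Building on work of Heitmann and Ma \cite{HM21}, Jiang \cite[Theorem 3.4]{Jia21} proved the following \emph{$p$-colon-capturing} theorem. Let $R$ be a complete local domain of mixed characteristic with $F$-finite residue field, and let $x_1,\ldots,x_n$ be part of a system of parameters. Then there is $N_0$ such that
\begin{equation}\label{eq-jiang}
(x_1,\ldots,x_{n-1},p^N)R^+:_{R^+}x_n\subseteq\big((x_1,\ldots,x_{n-1},p^{N-N_0})R^+\big)^{\epf}\qquad(N\geqslant N_0).
\end{equation}
From this he deduced that his closure $\wepf$ satisfies the axioms of Dietz \cite{Die10} and the algebra axiom of R.G. \cite{RG18}. In characteristic $p$ he proved a version with no closure, in which $p$ is replaced by a fixed element $y\in R$ and $N_0$ depends on $y$ \cite[Theorem 6.13]{Jia21}.

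By a theorem of Bhatt \cite{Bha20}, the $p$-adic completion $\cp$ is a big Cohen-Macaulay algebra. Inserted in Jiang's argument, this removes the closure and the hypothesis on the residue field from \eqref{eq-jiang}, and we regard that version as known. More recently, Heitmann and Ma \cite{HM25} determined when a principal ideal of $\cp$ is $p$-adically closed, and Asgharzadeh and Patankar \cite{AP26} studied separatedness of $I\otimes R^+$ in characteristic $p$. For finitely generated modules, the closest results are the uniform Artin-Rees theorems of Huneke \cite{Hun92} and of Aberbach, Hosry and Striuli \cite{AHS15}.

Our aim is to find out for which ideals $I,J\subseteq R$ and elements $x\in R$ there is $N_0$ with
\begin{equation}\label{eq-main}
(I+J^N)R^+:_{R^+}x\ \subseteq\ (IR^+:_{R^+}x)+J^{N-N_0}R^+\qquad(N\geqslant N_0).
\end{equation}
Here $R$ is any complete local domain of residue characteristic $p$, and $J$ contains a power of $p$, which is no restriction in characteristic $p$. For parameters we prove \eqref{eq-main} for \emph{every} such $J$, with \emph{one} constant $N_0$ that does not depend on $J$. For arbitrary $I$ and $x$ we prove \eqref{eq-main} whenever $R/(I,x)$ has finite projective dimension away from $J$ (Corollary \ref{cor-colon}). In particular, if $R[1/p]$ is regular, then $p$-colon-capturing holds for all ideals. Both results hold for every big Cohen-Macaulay module, in any characteristic and with no condition relating $J$ to $p$ (Theorem \ref{thm-AR}).

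One would like $p$-colon-capturing for all ideals in all rings. We show that the answer depends on the dimension $d$. Take $J=(p)$ in mixed characteristic. If $d\leqslant2$, then \eqref{eq-main} always holds. If $d=3$, it can fail, but there is $g\neq0$ such that for each $\eps>0$ it holds after the left side is multiplied by $g^\eps$ (Theorem \ref{thm-three}). Our $N_0$ then depends on $\eps$, and we do not know whether it must. For every $d\geqslant4$ and every $p$ we give a counterexample to which no multiplier of small order is a remedy, even if $N-N_0$ is replaced by $1$ (Theorem \ref{thm-counter}).

These results decide when the powers of $p$ can be left out of the closure operations (Theorem \ref{thm-closure}). If $R[1/p]$ is regular, then $u\in I^{\wepf}$ if and only if $p^\eps u\in IR^+$ for all $\eps>0$. If $d\leqslant3$, then $\rof$ agrees with dagger closure. If $d\geqslant4$, then even $\epf$ need not be contained in dagger closure.

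Section \ref{sec-prelim} fixes notation and states the theorems that we quote throughout. Section \ref{sec-uniform} proves the uniform statements. Section \ref{sec-three} treats dimension three, using vector bundles on resolutions of surface singularities. Section \ref{sec-counter} builds the counterexample from the Hodge-Tate map on a ball quotient. Section \ref{sec-closure} contains the applications to closure operations, and Section \ref{sec-questions} lists what remains open.

\section{Preliminaries}\label{sec-prelim}

Unless stated otherwise, $(R,\mm)$ is a noetherian complete local domain with fraction field $K$, and $R^+$ is its integral closure in an algebraic closure $\Kb$. The letter $\eps$ denotes a positive rational number. A \emph{matrix} is a linear map $\phi:R^s\to R^t$. For an $R$-module $B$, we write $\phi_B:B^s\to B^t$ for the induced map. Rank one valuations $\nu$ of $\Kb$ are assumed nonnegative on $R^+$, and $\nu(\fa)$ is the infimum of $\nu$ on an ideal $\fa$.

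\subsection{Closure operations}\label{ss-closures}
Suppose that $R$ has mixed characteristic $p$. Let $W\subseteq M$ be finitely generated modules and $u\in M$. Put $C^+=R^+\otimes_R(M/W)$ and
\[
\fc_N=\{c\in R^+\mid c\otimes u\in p^NC^+\},\qquad \fc_\infty=\{c\in R^+\mid c\otimes u=0\text{ in }C^+\}.
\]

\begin{defn}
We say that $u$ lies in
\begin{itemize}
\item $W^{\epf}$ if there is $0\neq c\in R$ with $c^\eps\in\fc_N$ for all $\eps$ and all integers $N$;
\item $W^{\wepf}$ if for each integer $N$ there is $0\neq c\in R$ with $c^\eps\in\fc_N$ for all $\eps$;
\item $W^{\rof}$ if $\nu(\fc_N)=0$ for all integers $N$ and all rank one valuations $\nu$;
\item $W^{\dagger}$ if $\nu(\fc_\infty)=0$ for all rank one valuations $\nu$ with $\nu(p)>0$.
\end{itemize}
\end{defn}

The first three are the closures studied in \cite{Jia21}, and $W^\epf\subseteq W^\wepf\subseteq W^\rof$. Valuations with $\nu(p)=0$ impose no condition in the definition of $\rof$. So the fourth operation is $\rof$ with the powers of $p$ deleted. It is the dagger closure of Hochster and Huneke \cite{HH91}, except that they fix a single valuation positive on $\mm$. Our arguments treat one valuation at a time, so this difference will not matter.

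\subsection{Big Cohen-Macaulay modules}
We call an $R$-module $B$ \emph{big Cohen-Macaulay} if every system of parameters is a possibly improper regular sequence on $B$. This class is closed under direct sums and products.

\begin{thm}[\cite{HH92}, \cite{Bha20}, {\cite[Corollary 2.10]{BMP23}}]\label{thm-bhatt}
If $R$ has residue characteristic $p>0$, then the $p$-adic completion $\cp$ is big Cohen-Macaulay. (In characteristic $p$ we have $\cp=R^+$.)
\end{thm}

We also use the following Brian\c{c}on-Skoda theorem, which refines a result of Heitmann \cite{Hei01}.

\begin{thm}[{\cite[Corollary 5.1]{RS24}}]\label{thm-BS}
If $R$ has mixed characteristic $p$ and $\fa\subseteq R$ is generated by $n$ elements, then $\overline{\fa^n}\subseteq(\fa,p^N)R^+$ for all $N$.
\end{thm}

\subsection{Artin-Rees bounds}
\begin{defn}
An integer $N_0$ is an \emph{Artin-Rees bound} for $(\phi,J,B)$ if
\[
\phi_B^{-1}(J^NB^t)\subseteq\Ker\phi_B+J^{N-N_0}B^s\qquad\text{for all }N\geqslant N_0.
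\]
\end{defn}
An equivalent condition is $\im\phi_B\cap J^NB^t\subseteq J^{N-N_0}\im\phi_B$. Suppose that $\phi$ is a row consisting of generators of an ideal $I$ followed by $x$. Projecting to the last coordinate then gives
\begin{equation}\label{eq-colonB}
(I+J^N)B:_Bx\subseteq(IB:_Bx)+J^{N-N_0}B.
\end{equation}

\begin{thm}[{\cite[Theorem 4.12]{Hun92}}]\label{thm-huneke}
Let $M'\subseteq M$ be finitely generated modules over a noetherian local ring. There is $c$ such that $M'\cap J^{N+c}M\subseteq J^NM'$ for all ideals $J$ and all $N\geqslant0$.
\end{thm}

A \emph{tower} is an inverse system of modules $(L_N)_{N\geqslant0}$. It is \emph{null of order $c$} if all maps $L_{N+c}\to L_N$ are zero, and \emph{null} if this holds for some $c$. Subquotients and additive functors preserve the order, and orders add in extensions. Thus the null towers form a Serre subcategory, and we may work in the abelian quotient category.

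\subsection{Syzygies over $R^+$}\label{ss-sharp}
In this subsection $R$ is any noetherian normal domain. For a finitely generated module $Z$, put $Z^*=\Hom_R(Z,R)$ and
\[
Z^\sharp=\{z\in Z\otimes_R\Kb\mid \mu(z)\in R^+\text{ for all }\mu\in Z^*\}.
\]
This is functorial in $Z$ and commutes with localization. By considering minimal polynomials, one sees that $R^+=\bigcap_{\hgt\qq=1}R^+_\qq$. Hence membership in $Z^\sharp$ can be tested over the discrete valuation rings $R_\qq$. There $Z_\qq$ is free modulo torsion and $R^+_\qq$ is flat. It follows that
\begin{equation}\label{eq-sharp}
(\Ker\phi)^\sharp=\Ker\phi_{R^+}
\end{equation}
for every matrix $\phi$. For the same reason, if $Z$ has rank $r$, then the elements
\[
\lambda(z_1\wedge\cdots\wedge z_r),\qquad z_i\in Z^\sharp,\quad\lambda\in\big((\textstyle\bigwedge^rZ)^*\big)^\sharp,
\]
lie in $R^+$. Let $\fD(Z)\subseteq R^+$ be the ideal they generate. Its formation commutes with localization on $R$, and it is the unit ideal if $Z$ is free.

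\section{Uniform Colon-Capturing}\label{sec-uniform}

This section is devoted to the following theorem.

\begin{thm}\label{thm-AR}
Let $R$ be a complete local domain and $\phi$ a matrix with cokernel $M$.
\begin{enumerate}
\item Suppose that $\phi=(x_1,\ldots,x_n)$ is part of a system of parameters, or that $\pd M<\infty$. Then there is $N_0$ which is an Artin-Rees bound for $(\phi,J,B)$ for all ideals $J$ and all big Cohen-Macaulay modules $B$.
\item Fix an ideal $J$, and suppose that $\pd M_\qq<\infty$ for every prime $\qq\not\supseteq J$. Then there is $N_0$ which is an Artin-Rees bound for $(\phi,J,B)$ for all big Cohen-Macaulay modules $B$.
\item In both cases, if $R$ has residue characteristic $p>0$ and $J$ contains a power of $p$, then $N_0$ is also an Artin-Rees bound for $(\phi,J,R^+)$.
\end{enumerate}
\end{thm}

Write $R$ as a quotient of a complete regular local ring $Q$, and put $h=\dim Q-\dim R$. We identify an ideal $J$ of $R$ with its preimage in $Q$, which does not change $J^NB$. We need three lemmas. The first is a version of the acyclicity lemma for towers. The use of a sequence of annihilators of homology is in the spirit of \cite{AHS15}, but here $X$ need not be finitely generated.

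\begin{lem}\label{lem-tower}
Let $z_1,\ldots,z_m$ be a regular sequence in $Q$. There is $c$ with the following property. Let $J\subseteq Q$ be an ideal, let $e\geqslant0$, and let $X$ be a $Q$-module of flat dimension $\fd_QX\leqslant m$ such that $z_jJ^e$ kills the functor $\Tor_j^Q(X,-)$ for $1\leqslant j\leqslant m$. Then the tower $J^{em}\Tor_i^Q(X,Q/J^N)$ is null of order $c$ for every $i\geqslant1$.
\end{lem}
\begin{proof}
Let $L^j$ be the tower $Q/((z_1,\ldots,z_j)+J^N)$, and let $G^j$ be the kernel of $z_j$ on $L^{j-1}$. Put $Q'=Q/(z_1,\ldots,z_{j-1})$. Theorem \ref{thm-huneke} gives $c_j$, independent of $J$, with $z_jQ'\cap J^{N+c_j}Q'\subseteq z_jJ^NQ'$. Since $z_j$ is a nonzerodivisor on $Q'$, the tower $G^j$ is null of order $c_j$.

We claim that $J^{e(m-j)}\Tor_i^Q(X,L^j)$ is null of order $c_{j+1}+\cdots+c_m$ whenever $i>j$. For $j=m$ these modules are zero. Assume the claim for some $j\geqslant1$, and let $i\geqslant j$. Consider the exact sequences
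\[
0\to G^j\to L^{j-1}\to z_jL^{j-1}\to0,\qquad 0\to z_jL^{j-1}\to L^{j-1}\to L^j\to0.
\]
They show that the kernel of $z_j$ on $\Tor_i^Q(X,L^{j-1})$ is an extension of a subquotient of $\Tor_{i+1}^Q(X,L^j)$ by a quotient of $\Tor_i^Q(X,G^j)$. So $J^{e(m-j)}$ times this kernel is null of order $c_j+\cdots+c_m$. By dimension shifting, $z_jJ^e$ kills $\Tor_i^Q(X,-)$. Hence the kernel contains $J^e\Tor_i^Q(X,L^{j-1})$, and the claim holds for $j-1$. The case $j=0$ is the lemma.
\end{proof}

\begin{lem}\label{lem-dropJ}
Let $J\subseteq Q$ be an ideal and $X$ a $Q$-module. Suppose that, for some $e$, the towers $J^e\Tor_i^Q(X,Q/J^N)$ are null for all $i\geqslant1$. Then $\Tor_1^Q(X,Q/J^N)$ is null.
\end{lem}
\begin{proof}
We first show that $\Tor_i^Q(H,J^N)$ is null for every $Q/J$-module $H$ and every $i\geqslant0$. For $i=0$ the transition maps are zero. Let $i\geqslant1$. If $F_\bullet$ is a resolution of $Q/J$ by finite free modules, with cycles $Z_i$, then $\Tor_i^Q(Q/J,J^N)=(Z_i\cap J^NF_i)/J^NZ_i$. This is null by the Artin-Rees lemma. So the assertion holds for free $Q/J$-modules. The general case follows by induction on $i$, on writing $H$ as a quotient of a free $Q/J$-module.

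Let $f=f_1,\ldots,f_r$ generate $J$, and let $P_\bullet$ be a bounded flat resolution of $X$. The homology of the flat complex $K_\bullet(f)\otimes P_\bullet$ is killed by $J$. By the previous paragraph, the complex of towers $K_\bullet(f)\otimes P_\bullet\otimes J^N$ has null homology.

Now work modulo null towers, and put $T_i=\Tor_i^Q(X,J^N)$. We have a bounded spectral sequence with terms $H_a(f;T_i)$ converging to zero. Also $\Tor_1^Q(X,Q/J^N)\subseteq T_0$, so we may assume that some $T_i$ is nonzero. Take the largest such $i$. The corner term $H_r(f;T_i)=0:_{T_i}J$ vanishes. Hence $T_i$ has no nonzero subobject killed by a power of $J$. If $i\geqslant1$, then $T_i=\Tor^Q_{i+1}(X,Q/J^N)$ is killed by $J^e$, a contradiction. So $i=0$, and the subobject $\Tor_1^Q(X,Q/J^N)$ of $T_0$, being killed by $J^e$, is zero.
\end{proof}

\begin{lem}\label{lem-ann}
Let $B$ be a big Cohen-Macaulay $R$-module and $M$ a finitely generated $R$-module.
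\begin{enumerate}
\item We have $\fd_QB\leqslant h$.
\item If $w\in R$ and $\pd M_\qq<\infty$ for all primes $\qq\not\ni w$, then a power of $w$ kills $\Tor_1^R(M,B)$.
\item If $\pd M_\qq<\infty$, then some element of $R\setminus\qq$ kills $\Tor_i^Q(M\otimes_RB,-)$ for all $i>h+\hgt\qq$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $i=\fd_QB>h$. The functor $\Tor_i^Q(B,-)$ is left exact, and it is nonzero on $Q/P$ for some prime $P$. Let $y=y_1,\ldots,y_m$ be a maximal regular sequence in $P$. Then $Q/P$ embeds in $Q/(y)$, so $H_i(y;B)\neq0$. On the other hand, $\dim R/(y)R\leqslant\dim Q-m$. So $(y)R$ contains $m-h$ elements of a system of parameters, and these are a regular sequence on $B$. Therefore $H_i(y;B)=0$ for $i>h$, a contradiction.

(2) We show by induction on $\hgt\qq$ that $\Tor_i^R(M,B)_\qq=0$ for all $i\geqslant1$ if $\pd M_\qq<\infty$. A minimal resolution $F_\bullet$ of $M_\qq$ has length at most $\hgt\qq$. Also $H^j_\qq(B_\qq)=0$ for $j<\hgt\qq$, since $\qq$ contains $\hgt\qq$ elements of a system of parameters. So $\mathbf{R}\Gamma_\qq(F_\bullet\otimes B_\qq)$ has no positive homology. By induction, the positive homology of $F_\bullet\otimes B_\qq$ is $\qq$-power torsion. Its highest nonzero term would survive $\mathbf{R}\Gamma_\qq$, so it vanishes.

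Apply this to the big Cohen-Macaulay module $B^{\mathbb N}$. Every element of $\Tor_1^R(M,B^{\mathbb N})=\Tor_1^R(M,B)^{\mathbb N}$ is killed by a power of $w$. So a single power kills $\Tor_1^R(M,B)$.

(3) We prove the assertion for $i>h+m$ by induction on $m\geqslant0$, assuming $\pd M_\qq\leqslant m$. If $m=0$, multiplication on $M$ by some element outside $\qq$ factors through a finite free module, and (1) applies. If $m>0$, take $0\to M'\to F\to M\to0$ with $F$ finite free. We get exact sequences
\[
0\to\Tor_1^R(M,B)\to M'\otimes B\to C\to0,\qquad 0\to C\to F\otimes B\to M\otimes B\to0.
\]
The locus where $M$ has finite projective dimension is open. So by (2), an element outside $\qq$ kills $\Tor_1^R(M,B)$. By the induction hypothesis for $M'$, an element outside $\qq$ then kills $\Tor^Q_{i-1}(C,-)$ for $i>h+m$. By (1), $\Tor_i^Q(M\otimes B,-)$ embeds in this functor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-AR}]
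In (1) and (2) it suffices to find $N_0$ for each $B$ separately. Indeed, if the least constants for $B_1,B_2,\ldots$ were unbounded, then $\bigoplus B_i$ would admit no constant. Put $X=M\otimes_RB$. The tower $\Tor_1^Q(X,Q/J^N)$ maps onto the tower
\[
(\im\phi_B\cap J^NB^t)/J^N\im\phi_B.
\]
So if the former is null of order $N_0$, then $N_0$ is an Artin-Rees bound.

Suppose that $\phi=(x_1,\ldots,x_n)$ is part of a system of parameters. Then $X$ is killed by an ideal of $Q$ of height $h+n$, hence by a regular sequence of that length. The Koszul resolution of $X$ and Lemma \ref{lem-ann}(1) give $\fd_QX\leqslant h+n$. Lemma \ref{lem-tower} with $e=0$ now gives a bound independent of $J$.

In the other cases, let $\fa_j\subseteq Q$ be the annihilator of the functor $\Tor_j^Q(X,-)$, for $1\leqslant j\leqslant m:=\dim Q$. It contains the kernel of $Q\to R$. By Lemma \ref{lem-ann}(3), a prime containing $\fa_j$ at which $M$ has finite projective dimension over $R$ has height at least $j$ in $Q$. If $\pd M<\infty$, we can therefore choose a regular sequence $z_1,\ldots,z_m$ with $z_j\in\fa_j$. Lemma \ref{lem-tower} with $e=0$ completes the proof of (1). In (2), we can choose a regular sequence with $z_j\in\fa_j:J^\infty$. Then Lemma \ref{lem-tower} applies for some $e$, and Lemma \ref{lem-dropJ} completes the proof.

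For (3), take $B=\cp$, using Theorem \ref{thm-bhatt}. We may assume that $R$ has mixed characteristic. The module
\[
\Ker\phi_B/(\Ker\phi)B=\Tor_1^R(M,B)
\]
is killed by some $p^e$. For parameters it is zero, because $\Ker\phi_B$ is generated by the Koszul relations. In the other cases use Lemma \ref{lem-ann}(2).

Given $z\in\Ker\phi_B$ and $k\geqslant0$, write $p^ez=\sum b_iz_i$ with $b_i\in B$ and $z_i\in\Ker\phi$. Choose $b_i'\in R^+$ congruent to $b_i$ modulo $p^{e+k}$. Then $p^{-e}\sum b_i'z_i$ lies in $\Ker\phi_{R^+}$ and is congruent to $z$ modulo $p^k$. Since $J$ contains a power of $p$, it follows that
\[
\Ker\phi_B+J^{N-N_0}B^s=\Ker\phi_{R^+}+J^{N-N_0}B^s.
\]
For the same reason $J^{N-N_0}B\cap R^+=J^{N-N_0}R^+$. Intersecting with $(R^+)^s$ proves (3).
\end{proof}

\begin{cor}\label{cor-colon}
Let $R$ be a complete local domain of residue characteristic $p>0$.
\begin{enumerate}
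\item Let $x_1,\ldots,x_n$ be part of a system of parameters. There is $N_0$ such that
\[
\big((x_1,\ldots,x_{n-1})+J^N\big)R^+:_{R^+}x_n\subseteq\big((x_1,\ldots,x_{n-1})+J^{N-N_0}\big)R^+
\]
for all $N\geqslant N_0$ and all ideals $J\subseteq R$ containing a power of $p$.
\item Let $J$ contain a power of $p$. If $R/(I,x)$ has finite projective dimension at all primes not containing $J$, then \eqref{eq-main} holds for some $N_0$.
\item If $R$ has mixed characteristic, and $R[1/p]$ is regular or $\dim R\leqslant2$, then \eqref{eq-main} holds with $J=(p)$ for every $I$ and $x$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply \eqref{eq-colonB} to $B=\cp$, on which the $x_i$ are a regular sequence, and contract to $R^+$. Parts (2) and (3) follow from \eqref{eq-colonB} with $B=R^+$. If $\dim R\leqslant2$, first replace $R$ by its normalization, which is regular after inverting $p$.
\end{proof}

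\begin{rmk}\label{rmk-cubic}
Part (3) does not extend to all rings of dimension three. Let $R=\mathbb Z_p[[x,y,z]]/(x^3+y^3+z^3)$ and $I=(x,y)$. By Theorem \ref{thm-BS}, the ideal $(I,p^N)R^+:z^2$ contains $1$ for every $N$. The ring $R_{(x,y,z)}$ is normal and contains $\mathbb Q$, so the trace shows that $z^2\notin IR^+$. Thus $(IR^+:z^2)+pR^+$ is a proper ideal.
\end{rmk}

\section{The Three-Dimensional Case}\label{sec-three}

We now show that in dimension three the failure in Remark \ref{rmk-cubic} is arbitrarily small.

\begin{thm}\label{thm-three}
Let $R$ be a complete local domain of mixed characteristic $p$ and dimension three. There is $0\neq g\in R$ with the following property. For every matrix $\phi$ and every $\eps$, there is $N_0$ such that
\[
g^\eps\,\phi_{R^+}^{-1}\big(p^N(R^+)^t\big)\subseteq\Ker\phi_{R^+}+p^{N-N_0}(R^+)^s\qquad(N\geqslant N_0).
\]
In particular, for all $I$, $x$ and $\eps$ there is $N_0$ with $g^\eps\big((I,p^N)R^+:x\big)\subseteq(IR^+:x)+p^{N-N_0}R^+$ for $N\geqslant N_0$.
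\end{thm}

The main step concerns the singular points of $R[1/p]$. For graded rings, sections of small degree on finite covers were constructed by Brenner and St\"abler \cite{BS13}. We have no grading. Instead we combine Kawamata's covering trick \cite{Kaw81} with elementary modifications as in Langton \cite{Lan75}, measured by Wahl's local Euler characteristic \cite{Wah93}.

\begin{prop}\label{prop-surface}
Let $T$ be an excellent normal local domain of dimension two containing $\mathbb Q$. Let $g\in T$ be a nonzero nonunit and $Z$ a finitely generated reflexive $T$-module. Let $V$ be a valuation ring of the fraction field of $T^+$ that dominates $T$. Then $g^\eps\in\fD(Z)V$ for every $\eps$.
\end{prop}
\begin{proof}
We may assume that $Z$ is not free. Then $T$ is singular and $r=\rk Z\geqslant1$. Let $U$ be the punctured spectrum of $T$, on which $Z$ is locally free. Let $X\to\Spec T$ be a projective resolution that is an isomorphism over $U$ and whose exceptional curves $E_i$ have simple normal crossings \cite{Lip78}. Degrees are taken over the residue field of $T$.

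By negative definiteness there is an effective exceptional divisor $D$ with $(E_i-D)\cdot E_i>0$ for all $i$. In particular $-D$ is ample. Choose a positive integer $b$ with $b\operatorname{div}(g)\geqslant D$, and then an integer $n$ with $n\eps\geqslant2r^2b$.

\emph{Step 1: a cover on which self-intersections are small.}
Choose a divisor $A$ such that each $nA-E_i$ is very ample. By Bertini's theorem there are $G_{i1},G_{i2}\in|nA-E_i|$ that meet $\sum E_j$ transversally at regular points, with no two of the $G_{ij}$ passing through the same closed point. Let $\pi:Y\to X$ be the normalization in the field generated by $n$-th roots of rational functions with divisors $E_i+G_{ij}-nA$.

At a closed point of $X$, at least one of $G_{i1},G_{i2}$ is absent for each $i$. So over the strict henselization, each component of $Y$ is obtained by adjoining $n$-th roots of the equations of those $E_i$ and $G_{ij}$ that pass through the point. These equations are part of a regular system of parameters. Hence $Y$ is regular, and $\pi^*E_i=nE_i'$ with $E_i'$ regular.

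The divisor $H=-\pi^*D/n$ is integral and ample. For a component $C$ of $E_i'$ we have $C^2=E_i'\cdot C$. The projection formula then gives
\begin{equation}\label{eq-small}
H\cdot C+C^2=\tfrac1n\,\pi^*(E_i-D)\cdot C>0.
\end{equation}

\emph{Step 2: a good extension of $Z$.}
The pullback of $Z$ to $Y_U=Y\times_TU$ extends to a vector bundle on $Y$, because reflexive sheaves on $Y$ are locally free. For a vector bundle $\cF$ on $Y$, define the nonnegative integer
\[
\tau(\cF)=\ell_T\big(\Gamma(Y_U,\cF)/\Gamma(Y,\cF)\big)+\ell_T\big(H^1(Y,\cF)\big).
\]
If $\cF'\subseteq\cF$ agree on $Y_U$, the long exact cohomology sequence gives $\tau(\cF')-\tau(\cF)=\chi(\cF/\cF')$. Choose an extension $\cF$ of the pullback of $Z$ that minimizes $\tau(\cF)+\tau(\cF^\vee)$.

Let $C$ be a component of the closed fibre of $Y$, and let $G\neq0$ be a locally free quotient of $\cF|_C$. The kernel $\cF'$ of $\cF\to G$ is again an extension, and $\cF'^\vee/\cF^\vee=G^\vee(C)$. By minimality and Riemann-Roch,
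\[
0\leqslant\chi(G)-\chi(G^\vee(C))=2\deg G-(\rk G)\,C^2.
\]
Together with \eqref{eq-small}, this gives $\deg G(H)>0$. The residue field has characteristic zero, and Harder-Narasimhan filtrations commute with field extension. So $\cF(H)|_C$ is ample by Hartshorne's criterion \cite{Har71}. The quantity minimized is symmetric in $\cF$ and $\cF^\vee$, so $\cF^\vee(H)|_C$ is ample as well. Since ampleness is tested on the closed fibre, $\cF(H)$ and $\cF^\vee(H)$ are ample on $Y$.

\emph{Step 3: producing elements of $Z^\sharp$.}
By properness, $V$ gives a point $\Spec V\to Y$. Suppose that $Y'$ is a projective $Y$-scheme, that $v:\Spec V\to Y'$ lifts this point, and that $\cN$ is an ample line bundle on $Y'$ with a map to $Z\otimes\OO$ over $Y'_U$. We claim that some generator of $v^*\cN$ maps into $Z^\sharp$.

Choose a global section $\sigma$ of some $\cN^k$ that does not vanish at the centre of $v$. Write $v^*\sigma=z^{\otimes k}$, with $z$ a generator of $v^*\cN$. For $\mu\in Z^*$, the element $\mu(z)^k$ is the value at the generic point of $v$ of the function $\mu^{\otimes k}(\sigma)\in\Gamma(Y'_U,\OO)$. By properness, this function is integral over $T_\qq$ for each height one prime $\qq$. So $\mu(z)\in T^+$, which proves the claim.

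Now let $P\to Y$ be the bundle of rank one quotients of $\cF^\vee(H)$, with its ample tautological bundle $\xi$. Put $\cN=\xi^{-1}(2rH)$. It is a subbundle of the pullback of $\cF((2r-1)H)$. Let $y\in Y$ be a closed point in the closure of the centre of $V$. Choose $m\geqslant2$ with $\xi^m$ very ample, and let $Y'\subseteq P$ be the intersection of $r-1$ general members of $|\xi^m|$. By Bertini's theorem, the fibre $Y'_y$ is finite and reduced, and the preimage $Y'_C$ of each curve $C$ as above is an integral curve. The degree of $\cN$ on $Y'_C$ is
\[
m^{r-1}\big(2rH\cdot C-\deg\cF^\vee(H)|_C\big)=m^{r-1}\deg\cF(H)|_C>0.
\]
Thus $\cN$ is ample on $Y'$.

By the Jacobian criterion and properness, $Y'$ is finite \'etale over a neighbourhood of $y$. The ring $V$ is strictly henselian, so $Y'\times_Y\Spec V$ is a disjoint union of copies of $\Spec V$. Its closed fibre is a reduced complete intersection of forms of degree $m\geqslant2$ in $\mathbb P^{r-1}$, and therefore lies in no hyperplane. Select $r$ of the $V$-points whose reductions are linearly independent, and apply the claim to each. We obtain $z_1,\ldots,z_r\in Z^\sharp$ forming a basis of $\theta^{2r-1}\cF_V$. Here $\cF_V$ is the pullback of $\cF$ to $V$, and $\theta\in V$ is a local equation of the effective divisor $-H$.

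Finally, apply the claim to $(\bigwedge^rZ)^*$ in place of $Z$, with $Y'=Y$ and the ample bundle $\det(\cF^\vee(H))$. We get $\lambda\in((\bigwedge^rZ)^*)^\sharp$ generating $\theta^r\det\cF_V^\vee$. Then $\lambda(z_1\wedge\cdots\wedge z_r)$ generates $\theta^{2r^2}V$. Since $g^b\in\theta^nV$ and $n\eps\geqslant2r^2b$, this ideal contains $g^\eps$.
\end{proof}

The next lemma links $\fD(Z)$ to relations modulo $p^N$.

\begin{lem}\label{lem-cramer}
Let $R$ be as in Theorem \ref{thm-three} and normal. Let $\fA$ be the ideal of those $\Delta\in R^+$ for which there is $N_0$ with
\[
\Delta\,\phi_{R^+}^{-1}\big(p^N(R^+)^t\big)\subseteq\Ker\phi_{R^+}+p^{N-N_0}(R^+)^s\qquad(N\geqslant N_0).
\]
Then $\fA:p=\fA$ and $\fD(\Ker\phi)\subseteq\fA$.
\end{lem}
\begin{proof}
Suppose that $p\Delta a\equiv z$ modulo $p^{N-N_0}$, with $z\in\Ker\phi_{R^+}$ and $N>N_0$. Then $z/p\in\Ker\phi_{R^+}$, and $\Delta a\equiv z/p$ modulo $p^{N-N_0-1}$. This proves the first assertion.

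Let $\Delta=\lambda(z_1\wedge\cdots\wedge z_r)$ be one of the generators of $\fD(\Ker\phi)$. Choose a normal module-finite extension $S\subseteq R^+$ over whose fraction field $\lambda$ and the $z_i$ are defined. Put $Z_S=\Ker\phi_S$. The $z_i$ define a map $\zeta:S^r\to Z_S$. Define $\psi:Z_S\to S^r$ by letting $\psi(a)_i$ be the result of substituting $a$ for $z_i$ in the formula for $\Delta$. By Cramer's rule, $\zeta\psi$ is multiplication by $\Delta$.

The module $S^s/Z_S$ is torsion-free. So the annihilator $\mathfrak b$ of $\Ext^1_S(S^s/Z_S,S)$ has height at least two, or is the unit ideal. No minimal prime of $\mathfrak b:p^\infty$ contains $p$. Hence there are an integer $k$ and a system of parameters $p,x,y$ of $S$ with $p^kx,p^ky\in\mathfrak b$. The maps $p^kx\psi$ and $p^ky\psi$ then extend to maps $\psi_x,\psi_y:S^s\to S^r$.

Let $\alpha$ be a matrix over $S$ that vanishes on $Z_S$. Then $w\alpha=\beta\phi$ for some matrix $\beta$ and some $0\neq w\in S$. By Corollary \ref{cor-colon}(1) with $n=1$, there is $c$ such that $\phi(a)\equiv0$ modulo $p^N$ implies $\alpha(a)\equiv0$ modulo $p^{N-c}$, for all $a\in(R^+)^s$. Apply this to $y\psi_x-x\psi_y$ and to $\zeta\psi_x-p^kx\Delta$. If $\phi(a)\equiv0$ modulo $p^N$, we get
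\[
y\psi_x(a)\equiv x\psi_y(a),\qquad\zeta\psi_x(a)\equiv p^kx\Delta a\pmod{p^{N-c}}.
\]
By Theorem \ref{thm-bhatt}, the sequence $x,y$ is regular on $R^+/p^{N-c}$. The first congruence therefore gives $\psi_x(a)\equiv xb$ for some $b\in(R^+)^r$. The second then gives $p^k\Delta a\equiv\zeta(b)$. As $\zeta(b)\in\Ker\phi_{R^+}$, we have $p^k\Delta\in\fA$, and so $\Delta\in\fA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
Every nonzero element of the normalization of $R$ has a nonzero multiple in $R$, so we may assume that $R$ is normal. Choose $g\neq0$ such that $R[1/g]$ is regular, and put $Z=\Ker\phi$.

Let $V$ be a valuation ring of $\Kb$ containing $R[1/p]$, and let $P$ be its centre on $R$. Then $\hgt P\leqslant2$. If $R_P$ is regular, the reflexive module $Z_P$ is free and $\fD(Z)V=V$. Otherwise $\hgt P=2$ and $g\in P$, and Proposition \ref{prop-surface} applies to $R_P$. In both cases $g^{\eps/3}\in\fD(Z)V$.

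By the valuative criterion \cite[Proposition 6.8.2]{HS06}, the element $g^{\eps/3}$ is integral over $\fD(Z)R^+[1/p]$. So there are an integer $k$, a module-finite extension $S\subseteq R^+$, and an ideal $\mathfrak d\subseteq\fD(Z)\cap S$ with $p^kg^{\eps/3}\in\overline{\mathfrak d}$. After a finite unramified extension of $S$, needed only if the residue field is finite, we may replace $\mathfrak d$ by a reduction generated by three elements. By Theorem \ref{thm-BS},
\[
p^{3k}g^\eps\in\mathfrak dR^++p^NR^+\qquad\text{for all }N.
\]
By Lemma \ref{lem-cramer}, the three generators lie in $\fA$. A constant $N_0$ that serves for them serves for all of $\mathfrak dR^+$, and hence for $p^{3k}g^\eps$. Since $\fA:p=\fA$, we conclude that $g^\eps\in\fA$.
\end{proof}

\section{Failure in Higher Dimensions}\label{sec-counter}

Here we prove that the restriction on the dimension in Theorem \ref{thm-three} is sharp.

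\begin{thm}\label{thm-counter}
Let $p$ be a prime and $d\geqslant4$. There are a complete normal local domain $(S,\mm_S)$ of mixed characteristic $p$ and dimension $d$ with residue field $\overline{\mathbb F}_p$, an ideal $I\subseteq S$, an element $u\in S$, and $\delta>0$ such that
\begin{enumerate}
\item $(I,p^N)S^+:u=S^+$ for every $N$;
\item $\nu\big((IS^+:u)+pS^+\big)\geqslant\delta\,\nu(\mm_S)$ for every rank one valuation $\nu$.
\end{enumerate}
\end{thm}

Taking $\nu$ positive on $\mm_S$, we see that no $c\neq0$ has all its powers $c^\eps$ in $(IS^+:u)+pS^+$. So $(I,p^N)S^+:u$ is never contained in the $\epf$ closure of this ideal, and the conclusion of Theorem \ref{thm-three} fails for $S$.

The example comes from a vector bundle that acquires sections modulo every $p^N$ on finite covers, but acquires none in characteristic zero, even after a small positive twist. The sections modulo $p^N$ are given by the Hodge-Tate map, which also underlies Scholze's period map \cite{Sch15}. The obstruction in characteristic zero is the following theorem of Bogomolov.

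\begin{thm}[see {\cite[Corollary 6.9]{EV92}}]\label{thm-bog}
On a smooth projective variety of dimension at least two in characteristic zero, a line bundle with a nonzero map to $\Omega^1$ is not big.
\end{thm}

\begin{cons}\label{cons-HT}
Let $n=d-1\geqslant3$, and let $\Lambda$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Take a Shimura variety of Harris and Taylor, attached to a division algebra of degree $n$ over an imaginary quadratic field in which $p$ splits. Choose it with no level at $p$ and sufficiently small level away from $p$. Let $X$ be a connected component of its integral model over $\Lambda$. We use the following facts \cite[Sections I.7, III.1 and III.4]{HT01}.
\begin{itemize}
\item The scheme $X$ is smooth and projective over $\Lambda$, of relative dimension $n-1$. Over $\mathbb C$ it is a compact quotient of the unit ball by a group acting freely.
\item It carries an abelian scheme $A$ with $A[p^\infty]\cong G^n\times(G^\vee)^n$, where $G$ is a $p$-divisible group of dimension one and height $n$. At each closed point, $G$ is a universal deformation of its fibre.
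\item The fibre of $A$ at the generic point of the special fibre of $X$ is ordinary.
\end{itemize}
Put $\omega=\omega_G$ and $E=\omega_{G^\vee}$. These are direct summands, of ranks $1$ and $n-1$, of the bundle $\omega_A$ of invariant differentials. By universality, the Kodaira-Spencer map is an isomorphism
\begin{equation}\label{eq-KS}
\omega\otimes E\cong\Omega^1_{X/\Lambda}.
\end{equation}
The summand of $H^1_{\mathrm{dR}}(A/X)$ belonging to $G$ is an extension of $E^\vee$ by $\omega$, and it has a flat connection. So $\det E$ and $\omega$ are numerically equivalent on the generic fibre. By \eqref{eq-KS}, the canonical bundle, which is ample on a ball quotient, is numerically $\omega^n$. Hence $\omega$ is ample on the generic fibre.
\end{cons}

\begin{cons}
Choose a very ample bundle $L$ on $X$ such that $R_0=\bigoplus_{m\geqslant0}H^0(X,L^m)$ is generated over $\Lambda$ by elements $x_i$ of degree one. Let $R$ be the completion of $R_0$ at $(p)+\nn$, where $\nn=(x_i)$. It is a normal domain of dimension $d$. Its $\mm$-adic associated graded ring is a polynomial ring in one variable over the domain $R_0/p$. So the $\mm$-adic order is a valuation $\nu_0$, with $\nu_0(p)=\nu_0(\nn)=1$. Let $V_0\subseteq K$ be its valuation ring.

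Let $Y$ be the blowup of $\nn$ in $\Spec R$, with exceptional divisor $D$. There is a projection $q:Y\to X$ that identifies $D$ with $X$ and $\OO_Y(-D)$ with $q^*L$. The scheme $Y$ is regular. The centre of $V_0$ on $Y$ maps to the generic point of the special fibre of $X$. Put $U=Y\setminus D=\Spec R\setminus V(\nn)$, and let $Y^+$ and $U^+$ be the normalizations of $Y$ and $U$ in $\Kb$.

Let $b$ be twice the relative dimension of $A$, and put $\cE=q^*E^{\oplus b}$. For $e\gg0$, embed $E^{\oplus b}$ as a subbundle of $(L^e)^{\oplus s}$ with $s>\rk\cE$. This gives $\cE\subseteq\OO_Y(-eD)^s\subseteq\OO_Y^s$, and over $U$ it is a subbundle of $\OO_U^s$. Let $Z$ be the intersection of $R^s$ with the generic stalk of $\cE$. Then $Z^\sharp\subseteq\Gamma(U^+,\cE)$. For a valuation ring $V\supseteq R$, write $\cE_V\subseteq V^s$ for the pullback of $\cE$.
\end{cons}

\begin{lem}\label{lem-nosections}
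There is a rational number $0<\delta\leqslant1$ such that $Z^\sharp\subseteq p^\delta\cE_V$ for every valuation ring $V$ of $\Kb$ extending $V_0$.
\end{lem}
\begin{proof}
Choose $\delta$ so that $\omega-\delta L$ is ample on the generic fibre of $X$. Let $0\neq z\in Z^\sharp$. Let $Y'$ be the normalization of $Y$ in a finite extension of $K$ over which $z$ is defined. Put
\[
\rho=\min_{D'}\ \ord_{D'}(z)/\ord_{D'}(D),
\]
where $D'$ runs over the components of the preimage of $D$, and the order of $z$ is measured in $\cE$. Enlarging the field does not change $\rho$. After adjoining roots of the $x_i$, we may therefore assume that the pullback of $\rho D$ is Cartier.

Put $\cN=\OO_{Y'}(-\rho D)$. By normality, $z$ is a global section of $\cE\otimes\cN$, and it does not vanish identically on some $D'$. The map $D'\to D=X$ is finite and surjective. Let $X'$ be a resolution of a component of the geometric generic fibre of $D'$. One of the $b$ entries of $z$, together with \eqref{eq-KS}, gives a nonzero map
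\[
(\omega\otimes\cN^{-1})|_{X'}\longrightarrow\Omega^1_{X/\Lambda}|_{X'}\hookrightarrow\Omega^1_{X'}.
\]
The second arrow is injective because the characteristic is zero. The source is numerically the pullback of $\omega-\rho L$, which is big if $\rho\leqslant\delta$. As $\dim X'=n-1\geqslant2$, Theorem \ref{thm-bog} forces $\rho>\delta$. Finally, a local equation of $D$ generates $pV$, so $z\in p^\rho\cE_V$.
\end{proof}

\begin{lem}\label{lem-HT}
There are $a_N\in(R^+)^s$ for $N\geqslant1$, with $a_{N+1}\equiv a_N$ modulo $p^N$, such that
\begin{enumerate}
\item locally on $Y^+$, the vector $a_N$ lies in $\cE+p^N\OO^s$;
\item for every valuation ring $V$ of $\Kb$ extending $V_0$, we have $a_N\in\sigma+p^NV^s$ for some $\sigma\in\cE_V\setminus\mm_V\cE_V$.
\end{enumerate}
\end{lem}
\begin{proof}
Pull $A$ back to $Y^+$. Let $t=(t_N)$ be an element of the Tate module of the dual abelian variety $A^\vee_{\Kb}$, which is free of rank $b$ over $\mathbb Z_p$. Since $A^\vee[p^N]$ is finite and $Y^+$ is normal, $t_N$ extends over $Y^+$. By Cartier duality it is a homomorphism $t_N:A[p^N]\to\mathbb G_m$. Pulling back the invariant form of $\mathbb G_m$ gives
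\[
t_N^*(dT/T)\in\Gamma(Y^+,\omega_{A[p^N]})=\Gamma(Y^+,\omega_A/p^N).
\]
These sections are compatible as $N$ varies, because $t_{N+1}$ restricts to $t_N$. Project them to the summand $E$, and let $t$ run through a basis of the Tate module. We obtain compatible sections $\sigma_N\in\Gamma(Y^+,\cE/p^N)$.

Let $V$ extend $V_0$, with residue field $\kappa$. Then $A_\kappa$ is ordinary, so $A_\kappa[p]$ is a product of copies of $\mu_p$ and $\mathbb Z/p$. Hence the pullbacks of $dT/T$ by its characters span $\omega_A\otimes\kappa$. Every character lifts to $V$, since $A^\vee[p]$ is finite and flat and $\Kb$ is algebraically closed. The pullback is additive in the character. It follows that $\sigma_N$ has nonzero image in $\cE_V\otimes\kappa$.

It remains to lift the image of $\sigma_N$ in $\Gamma(Y^+,\OO/p^N)^s$ to $(R^+)^s$. Consider the maps
\[
R^+/p^N\longrightarrow\Gamma(Y^+,\OO/p^N)\longrightarrow\Gamma(U^+,\OO/p^N).
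\]
By Theorem \ref{thm-bhatt}, the ideal $\nn$ contains a regular sequence of length two on $R^+/p^N$. So the composite is bijective. On a finite normal cover of $Y$, the associated points of $\OO/p^N$ are the generic points of the divisor of $p$, and none of these lies over $D$. So the second map is injective. Thus the first map is bijective, and any lifts $a_N$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
The module $R^s/Z$ is torsion-free of positive rank over a normal domain. By Bourbaki's theorem \cite[VII, \S4, no.~9, Theorem 6]{Bou72}, it has a free submodule with quotient isomorphic to an ideal $I$. Let $f:R^s\to I\subseteq R$ be the resulting row. Since $\Ker f/Z$ is free, there is a retraction $\Ker f\to Z$. Extend it to a $K$-linear map $\lambda:K^s\to Z\otimes K$. By \eqref{eq-sharp} and functoriality,
\[
\lambda(\Ker f_{R^+})\subseteq Z^\sharp.
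\]
Choose $k\geqslant1$ with $p^k\lambda(V_0^s)\subseteq p\,\cE_{V_0}$.

The row $f$ vanishes on $\cE$. So Lemma \ref{lem-HT}(1) gives $f(a_N)/p^N\in\Gamma(Y^+,\OO)=R^+$. Put $u=f(a_k)/p^k$, and let $S$ be the normalization of $R[u]$. We use the ideal $IS$, and note that $S^+=R^+$. For $N\geqslant k$ we have
\[
u=f\Big(\frac{a_k-a_N}{p^k}\Big)+\frac{f(a_N)}{p^k}\in(I,p^{N-k})R^+.
\]
This proves (1).

Now let $c\in IR^+:u$, say $cu=f(w)$ with $w\in(R^+)^s$. Then $ca_k-p^kw\in\Ker f_{R^+}$. Let $V$ extend $V_0$, and write $a_k=\sigma+p^kv$ as in Lemma \ref{lem-HT}(2). Applying $\lambda$ and Lemma \ref{lem-nosections}, we get
\[
c\sigma+p^k\lambda(cv-w)\in Z^\sharp\subseteq p^\delta\cE_V.
\]
The second summand lies in $p\,\cE_V$. Since $\delta\leqslant1$ and $\sigma\notin\mm_V\cE_V$, it follows that $c\in p^\delta V$.

This holds for every $V$ extending $V_0$. Equivalently, every conjugate of $c$ over $K$ lies in $p^\delta V$ for one fixed $V$. Let $T^m+c_1T^{m-1}+\cdots+c_m\in R[T]$ be the minimal polynomial of $c$. Then $\nu_0(c_i)\geqslant i\delta$, that is, $c_i\in\mm^{\lceil i\delta\rceil}$. For every rank one valuation $\nu$ this gives $\nu(c)\geqslant\delta\nu(\mm)\geqslant\delta\nu(\mm_S)$. The same bound holds for $\nu(p)$, and (2) follows.
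\end{proof}

\section{Deleting the Powers of $p$}\label{sec-closure}

We finish by applying the preceding sections to the closure operations of Section \ref{ss-closures}.

\begin{thm}\label{thm-closure}
Let $R$ be a complete local domain of mixed characteristic $p$, and let $W\subseteq M$ be finitely generated $R$-modules.
\begin{enumerate}
\item Suppose that $R[1/p]$ is regular. Then $u\in W^\wepf$ if and only if there is $0\neq c\in R$ such that $c^\eps\otimes u\in\im(R^+\otimes W\to R^+\otimes M)$ for all $\eps$. For ideals one can take $c=p$.
\item If $R[1/p]$ is regular or $\dim R\leqslant3$, then $W^\rof=W^\dagger$.
\item For every $p$ and every $d\geqslant4$, there is such a ring of dimension $d$ with an ideal $I$ for which $I^\epf\not\subseteq I^\dagger$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\phi_0$ be a presentation matrix of $M/W$. Let $\phi$ be obtained by appending to $\phi_0$ a column that represents $u$. Then $\fc_N$ and $\fc_\infty$ are the projections of $\phi_{R^+}^{-1}(p^N(R^+)^t)$ and $\Ker\phi_{R^+}$ to the last coordinate. Under the hypotheses of (2), Theorems \ref{thm-AR} and \ref{thm-three} give $g\neq0$ and, for each $\eps$, an integer $N_0$ with
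\begin{equation}\label{eq-cN}
g^\eps\fc_N\subseteq\fc_\infty+p^{N-N_0}R^+\qquad(N\geqslant N_0).
\end{equation}
If $R[1/p]$ is regular we can take $g=1$. The same is true if $\dim R\leqslant2$, by passing to the normalization.

(1) One direction is clear, so let $u\in W^\wepf$. We first show that $\fa=W:_Ru$ contains a power of $p$. By Lemma \ref{lem-ann}(2), there is $e$ with $p^e\Ker\phi_{\cp}\subseteq(\Ker\phi)\cp$. Thus $p^e\fc_\infty\subseteq\fa\cp$. Take $N=N_0+e+1$ in \eqref{eq-cN}. We get $c\neq0$ with $c^\eps p^e\in(\fa,p^{e+1})R^+$ for all $\eps$. Testing with discrete valuations shows that $p^e$ is integral over $(\fa,p^{e+1})$. An equation of integral dependence of degree $m$ then gives $p^{em}(1+pw)\in\fa$ for some $w\in R$. So $p^{em}\in\fa$.

Next let $N_1$ be an Artin-Rees bound for $(\phi_0,(p),R^+)$. If $N\geqslant N_1$ and $p^Nv\in\im(\phi_0)_{R^+}$, then $p^{N_1}v\in\im(\phi_0)_{R^+}$. So $p^{N_1}$ kills the $p$-power torsion of $C^+$, and $p^{N_1}C^+$ has no $p$-torsion. Since $1\otimes u$ is $p$-power torsion in $C^+$, we conclude that $\fc_{N_1}=\fc_\infty$. This proves the equivalence. For an ideal $I$, Heitmann and Ma \cite[Lemma 3.4]{HM25} show that $p^\eps(I,p^{N_1})^\epf\subseteq(I,p^{N_1})R^+$ when $R[1/p]$ is regular. Hence $p^\eps\in\fc_{N_1}=\fc_\infty$.

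(2) Clearly $W^\dagger\subseteq W^\rof$. Let $u\in W^\rof$, and let $\nu(p)>0$. Taking $N=N_0+1$ in \eqref{eq-cN} gives $\min\{\nu(\fc_\infty),\nu(p)\}\leqslant\eps\nu(g)$. As $\eps$ is arbitrary, $\nu(\fc_\infty)=0$.

(3) In Theorem \ref{thm-counter}, the element $u$ lies in $I^\epf$ by (1), and it lies outside $I^\dagger$ by (2).
\end{proof}

\begin{rmk}
Suppose that $R[1/p]$ is regular and the residue field is $F$-finite. By \cite[Theorem 4.8]{Jia21}, the operation described in Theorem \ref{thm-closure}(1) is then a Dietz closure satisfying the algebra axiom. It is defined by exact linear equations in $R^+$, with no congruences and no completion.
\end{rmk}

\section{Questions}\label{sec-questions}

\subsection{The constant in dimension three}
The cover used in Proposition \ref{prop-surface} grows as $\eps$ shrinks, and we have no control over the resulting power of $p$.

\begin{ques}
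Can $N_0$ in Theorem \ref{thm-three} be chosen independently of $\eps$?
\end{ques}

A positive answer would give the analogue of \eqref{eq-jiang}, with the $\epf$ closure on the right, for all ideals in dimension three. This is the only dimension in which that statement is not decided by Corollary \ref{cor-colon} and Theorem \ref{thm-counter}.

\subsection{Singular generic fibres}
By Theorem \ref{thm-AR}, every matrix has an Artin-Rees bound for $(p)$ on $R^+$ as soon as some module-finite extension domain of $R$ is regular after inverting $p$.

\begin{ques}
Which singularities of $R[1/p]$ allow \eqref{eq-main} to hold with $J=(p)$ for all $I$ and $x$?
\end{ques}

\end{document}
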